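\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}
\title[A short proof of Picard's estimate]{A short proof of Picard's estimate for the degenerate complex Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Picard's a priori estimate for the equation $\det(g_{i\bar j}+\phi_{i\bar j})=f\det g_{i\bar j}$ on a compact K\"ahler manifold of dimension $m$ with nonnegative orthogonal bisectional curvature. The estimate depends on $f$ only through $\sup f$ and $\inf\Delta f^{1/(m-1)}$. The test function is linear, the third order terms are handled by one Cauchy-Schwarz inequality, and Yau's uniform estimate is not needed.
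\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a compact connected K\"ahler manifold without boundary, of complex dimension $m\geq2$. This note concerns the complex Monge-Amp\`ere equation
\begin{equation}\label{MA}
\det(g_{i\bar j}+\phi_{i\bar j})=f\det g_{i\bar j}.
\end{equation}
The estimate of $\Delta\phi$ due to Aubin \cite{aubin} and Yau \cite{yau} is a central step in the solution of the Calabi conjecture. To treat right-hand sides which vanish somewhere, one needs a version of it that does not involve $\inf f$.

For the real Monge-Amp\`ere equation, P. Guan \cite{guan} obtained such estimates under a one-sided condition, whose complex counterpart is
\begin{equation}\label{cond}
\inf_M\Delta f^{\frac1{m-1}}\geq-A.
\end{equation}
On K\"ahler manifolds, B\l ocki \cite{blocki} bounded $\Delta\phi$ when $f^{1/(m-1)}\in C^{1,1}$; see \cite{dpz,lyu} for related results on complex Hessian equations. Hou \cite{hou} used a lower bound on $\Delta f^{1/m}$ together with a curvature condition, which we now recall.

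\begin{defi}
The orthogonal bisectional curvature of a K\"ahler metric is nonnegative if $R_{i\bar ik\bar k}\geq0$ for $i\neq k$ in every unitary frame.
\end{defi}

Our purpose is to give a short proof of the main theorem of Picard \cite{picard}.

\begin{thm}\label{main}
Suppose that $(M,g)$ has nonnegative orthogonal bisectional curvature and that $f>0$ satisfies \eqref{cond}. If $\phi\in C^4(M)$ solves \eqref{MA} and $(g_{i\bar j}+\phi_{i\bar j})$ is positive definite, then
$$(\sup_M\phi-\inf_M\phi)+\|\nabla\phi\|_\infty+\|\Delta\phi\|_\infty\leq C,$$
where $C$ depends only on $(M,g)$, $A$ and $\sup f$.
\end{thm}

The argument of \cite{picard} starts from Yau's uniform estimate and uses the test function $(m+\Delta\phi)e^{-\alpha(\phi)}$ with a specially chosen $\alpha$. Following \cite{guan}, it separates the third derivatives into real and imaginary parts and distinguishes cases according to their signs.\footnote{There is one step in the arXiv version of \cite{picard} that we could not justify. In a term with coefficient $\alpha''+(\alpha')^2$, the quantity $g'^{i\bar i}\phi_i\phi_{\bar i}$ is bounded above by $|\nabla\phi|^2\sum_i g'^{i\bar i}$, but this coefficient is negative for the function $\alpha$ chosen afterwards. The present proof has no such step.} We use the test function $m+\Delta\phi-\epsilon\phi$ instead. One Cauchy-Schwarz inequality disposes of the third order terms, and leaves an error of relative size $\epsilon|\nabla\phi|^2/(m+\Delta\phi)$. This error is small, because positivity of $(g_{i\bar j}+\phi_{i\bar j})$ alone gives $|\nabla\phi|^2\leq C\sup(m+\Delta\phi)$. The three bounds in Theorem \ref{main} then come out together. The only results quoted are the standard bound on the Green function of $(M,g)$ and Lelong's monotonicity formula.

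The ingredients have the following precedents. Identity \eqref{AY} is that of Aubin and Yau. The idea of controlling the third order terms through the gradient of the trace is taken from \cite{guan,picard}. Inequality \eqref{CS} is a form of Acz\'el's reverse Cauchy-Schwarz inequality. It is close to the inequality that Guan, Li and Li \cite[Lemma 3.2]{gll} derived from the concavity of $(\sigma_k/\sigma_1)^{1/(k-1)}$, which is applied at a maximum of the trace in \cite[Section 4]{lyu}. Closing an estimate by interpolation is a standard device, used recently for complex Hessian equations in \cite{zz}. The splitting of the potential in Lemma \ref{grad} goes back to Hedberg \cite{hedberg} and Adams \cite{adams}.

In Section 4 we apply the same computation to the Dirichlet problem in $\mathbb{C}^m$, where it reduces the Laplacian estimate to the boundary.

\section{Preliminaries}

Subscripts on functions denote partial derivatives in holomorphic coordinates. We write $\Delta v=g^{i\bar j}v_{i\bar j}$, $|\nabla v|^2=g^{i\bar j}v_iv_{\bar j}$ and $\osc v=\sup v-\inf v$. Let $g'_{i\bar j}=g_{i\bar j}+\phi_{i\bar j}$, with Laplacian $\Delta'=g'^{i\bar j}\partial_i\partial_{\bar j}$, K\"ahler form $\omega'$, and eigenvalues $\lambda_1,\dots,\lambda_m>0$ relative to $g$. Set
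$$u=m+\Delta\phi=\sum_i\lambda_i,\qquad\tau=\sum_i\frac1{\lambda_i},\qquad h=f^{\frac1{m-1}},\qquad U=\sup_Mu.$$
Then $\Delta'\phi=m-\tau$. Since $f=\prod_i\lambda_i$, we also have
\begin{equation}\label{trace}
u=f\sum_i\prod_{j\neq i}\frac1{\lambda_j}\leq f\tau^{m-1}=(h\tau)^{m-1}.
\end{equation}
The function $u$ is positive and has mean value $m$, so
\begin{equation}\label{lap}
U\geq m,\qquad\|\Delta\phi\|_\infty\leq U.
\end{equation}

The other two quantities in Theorem \ref{main} are also controlled by $U$. The next lemma uses neither the equation nor the curvature condition.

\begin{lem}\label{grad}
There is a constant $K\geq1$, depending only on $(M,g)$, such that
$$\osc\phi+\|\nabla\phi\|_\infty\leq K\sqrt U.$$
\end{lem}

\begin{proof}
In this proof $C$ depends only on $(M,g)$. Fix $x\in M$ and let $B_r$ be the geodesic ball of radius $r$ about $x$. By compactness, $x$ is the center of a coordinate ball $\{|z|<1\}$ on which $g$ is equivalent to the Euclidean metric $\beta=\sqrt{-1}\partial\bar\partial|z|^2$, with constants independent of $x$. As $\omega'$ is closed and positive, Lelong's monotonicity formula \cite[Chapter III, \S5]{demailly} states that
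$$s^{2-2m}\int_{|z|<s}\omega'\wedge\beta^{m-1}$$
is nondecreasing in $s$. The integrand is comparable to $u\,dV$, whose total mass is $m\Vol(M)$. Comparing with $s=1$ gives $\int_{B_r}u\,dV\leq Cr^{2m-2}$ for small $r$, and for the remaining $r$ this follows from the total mass. Since $|\Delta\phi|\leq u+m$ and $|\Delta\phi|\leq U$, we obtain
$$\int_{B_r}|\Delta\phi|\,dV\leq C\min(r^{2m-2},\,Ur^{2m})\qquad\text{for all }r>0.$$

The Green function of $(M,g)$ satisfies $|\nabla_xG(x,y)|\leq Cd(x,y)^{1-2m}$ \cite[Theorem 4.13]{aubinbook}. By Green's representation formula and Fubini's theorem,
\begin{align*}
|\nabla\phi(x)|&\leq C\int_M\frac{|\Delta\phi(y)|}{d(x,y)^{2m-1}}\,dV(y)
=C(2m-1)\int_0^\infty\Big(\int_{B_r}|\Delta\phi|\,dV\Big)\frac{dr}{r^{2m}}\\
&\leq C\int_0^\infty\min(r^{-2},U)\,dr=2C\sqrt U.
\end{align*}
Integrating along geodesics bounds the oscillation.
\end{proof}

\section{Second Order Estimate}

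By \eqref{lap} and Lemma \ref{grad}, Theorem \ref{main} is a consequence of the following bound on $U$.

\begin{prop}\label{second}
Under the hypotheses of Theorem \ref{main}, and with $K$ as in Lemma \ref{grad},
$$\sup_M(m+\Delta\phi)\leq2\Big(8(m-1)K^2A+2m\sup_Mf^{\frac1{m-1}}\Big)^{m-1}.$$
\end{prop}

We begin with a pointwise inequality, for which compactness plays no role.

\begin{lem}\label{pointwise}
Let $\phi\in C^4$ solve \eqref{MA} with $g'>0$. Wherever the orthogonal bisectional curvature of $g$ is nonnegative,
\begin{equation}\label{key}
\Delta'u\geq(m-1)\frac{\Delta h}{h}-\frac{|\nabla u|^2}{u}\,\tau.
\end{equation}
\end{lem}

\begin{proof}
Choose coordinates in which, at the given point, $g_{i\bar j}=\delta_{ij}$, $dg_{i\bar j}=0$ and $g'_{i\bar j}=\lambda_i\delta_{ij}$. There $R_{i\bar jk\bar l}=-\partial_k\partial_{\bar l}g_{i\bar j}$. Differentiating $u=g^{k\bar l}g'_{k\bar l}$ and $\log f=\log\det g'-\log\det g$ twice gives
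\begin{align*}
\Delta'u&=\sum_{i,k}\frac{\partial_i\partial_{\bar i}g'_{k\bar k}}{\lambda_i}+\sum_{i,k}R_{i\bar ik\bar k}\frac{\lambda_k}{\lambda_i},\\
\Delta\log f&=\sum_{i,k}\frac{\partial_k\partial_{\bar k}g'_{i\bar i}}{\lambda_i}-\sum_{i,j,k}\frac{|\partial_kg'_{i\bar j}|^2}{\lambda_i\lambda_j}+\sum_{i,k}R_{i\bar ik\bar k}.
\end{align*}
The fourth order terms agree because $g'$ is K\"ahler. We subtract and use $R_{i\bar ik\bar k}=R_{k\bar ki\bar i}$ to get
\begin{equation}\label{AY}
\Delta'u=\Delta\log f+\sum_{i,j,k}\frac{|\partial_kg'_{i\bar j}|^2}{\lambda_i\lambda_j}+\sum_{i<k}R_{i\bar ik\bar k}\frac{(\lambda_i-\lambda_k)^2}{\lambda_i\lambda_k}.
\end{equation}
Discard the curvature term and the terms with $i\neq j$, all of which are nonnegative. Writing $a_{ik}=\lambda_i^{-1}\partial_kg'_{i\bar i}$ and expanding $\Delta\log f=(m-1)\Delta\log h$, we find
\begin{equation}\label{AY2}
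\Delta'u\geq(m-1)\frac{\Delta h}{h}-\frac{|\nabla\log f|^2}{m-1}+\sum_{i,k}|a_{ik}|^2.
\end{equation}

Put $\mu_i=\lambda_i/u$, so that $0<\mu_i<1$ and $\sum_i(1-\mu_i)=m-1$. The number $\delta=\sum_i\mu_i(1-\mu_i)$ satisfies
$$\sum_i(1-\mu_i)^2+\delta=m-1,\qquad\delta\geq\min_i\mu_i\geq\frac1{u\tau}.$$
Since $(\log f)_k=\sum_ia_{ik}$ and $u_k=\sum_i\lambda_ia_{ik}$, we may write
$$(\log f)_k=\sum_i(1-\mu_i)a_{ik}+\sqrt\delta\cdot\frac{u_k}{u\sqrt\delta}.$$
The Cauchy-Schwarz inequality for these $m+1$ terms yields
\begin{equation}\label{CS}
\frac{|(\log f)_k|^2}{m-1}\leq\sum_i|a_{ik}|^2+\frac{|u_k|^2}{u^2\delta}\leq\sum_i|a_{ik}|^2+\frac{|u_k|^2}{u}\,\tau.
\end{equation}
Summing over $k$ and inserting the result in \eqref{AY2} proves \eqref{key}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{second}]
Let $\epsilon=1/(4K^2)$, and let $p$ be a maximum point of
$$H=u-\epsilon\phi.$$
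By Lemma \ref{grad} and $K,U\geq1$,
$$u(p)\geq U-\epsilon\osc\phi\geq U-\epsilon K\sqrt U\geq U/2.$$
At $p$ we have $\nabla u=\epsilon\nabla\phi$, so a second use of Lemma \ref{grad} gives
$$\frac{|\nabla u|^2}{u}\leq\frac{\epsilon^2K^2U}{U/2}=\frac\epsilon2.$$
From \eqref{key}, \eqref{cond} and $\Delta'\phi=m-\tau$, it follows that at $p$
$$0\geq\Delta'H\geq-\frac{(m-1)A}{h}-\frac\epsilon2\tau+\epsilon(\tau-m).$$
Multiplying by $2h/\epsilon$, we obtain $h\tau\leq8(m-1)K^2A+2mh$ at $p$. Finally, $U\leq2u(p)\leq2(h\tau)^{m-1}(p)$ by \eqref{trace}. This proves the proposition, and with it Theorem \ref{main}.
\end{proof}

The curvature condition was used only to discard the last sum in \eqref{AY}. In general that sum may be as negative as $-Cu\tau$, which the term $\epsilon\tau$ cannot absorb. The proof therefore does not settle the question, raised in \cite{picard}, of whether the condition can be removed.

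\section{Dirichlet Problem in $\mathbb{C}^m$}

In \cite{picard}, the second order estimate is combined with the gradient and boundary estimates of \cite{ckns} to treat the degenerate Dirichlet problem. Its role there is to bound the Laplacian by its boundary values. On a domain we can use $|z|^2$ in place of $-\epsilon\phi$, and this step then needs no information on the solution or its gradient.

\begin{prop}
Let $\Omega\subset\{|z|<R\}$ be a domain in $\mathbb{C}^m$, and let $v\in C^4(\Omega)\cap C^2(\overline\Omega)$ satisfy $(v_{i\bar j})>0$ and $\det v_{i\bar j}=f$ in $\Omega$. If $\Delta f^{1/(m-1)}\geq-A$ with $A\geq0$, then
$$\sup_\Omega\Delta v\leq R^2+\max\Big\{\sup_{\partial\Omega}\Delta v,\ 2R^2,\ \big(2(m-1)A\big)^{m-1}\Big\}.$$
\end{prop}

\begin{proof}
Take $g_{i\bar j}=\delta_{ij}$ and $\phi=v-|z|^2$, so that $u=\Delta v$. Let $p$ be a maximum point of $u+|z|^2$ on $\overline\Omega$. Then $\sup_\Omega u\leq R^2+u(p)$, and we may assume that $p\in\Omega$ and $u(p)\geq2R^2$. At $p$ we have $|\nabla u|^2=|z|^2\leq u/2$. Since $\Delta'|z|^2=\tau$, Lemma \ref{pointwise} gives
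$$0\geq-\frac{(m-1)A}{h}+\frac\tau2.$$
Hence $u(p)\leq(2(m-1)A)^{m-1}$ by \eqref{trace}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{adams} D. R. Adams, \emph{A note on Riesz potentials}, Duke Math. J. 42 (1975), 765--778.

\bibitem{aubin} T. Aubin, \emph{\'Equations du type Monge-Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Sci. Math. (2) 102 (1978), 63--95.

\bibitem{aubinbook} T. Aubin, \emph{Some Nonlinear Problems in Riemannian Geometry}, Springer, 1998.

\bibitem{blocki} Z. B\l ocki, \emph{Regularity of the degenerate Monge-Amp\`ere equation on compact K\"ahler manifolds}, Math. Z. 244 (2003), 153--161.

\bibitem{ckns} L. Caffarelli, J. J. Kohn, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations II. Complex Monge-Amp\`ere, and uniformly elliptic, equations}, Comm. Pure Appl. Math. 38 (1985), 209--252.

\bibitem{demailly} J.-P. Demailly, \emph{Complex Analytic and Differential Geometry}, online book, 2012.

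\bibitem{dpz} S. Dinew, S. Pli\'s and X. Zhang, \emph{Regularity of degenerate Hessian equations}, arXiv:1805.05761.

\bibitem{guan} P. Guan, \emph{$C^2$ a priori estimates for degenerate Monge-Amp\`ere equations}, Duke Math. J. 86 (1997), 323--346.

\bibitem{gll} P. Guan, J. Li and Y. Y. Li, \emph{Hypersurfaces of prescribed curvature measure}, Duke Math. J. 161 (2012), 1927--1942.

\bibitem{hedberg} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{hou} Z. Hou, \emph{Complex Hessian equation on K\"ahler manifold}, arXiv:0812.4549.

\bibitem{lyu} Y. Lyu, \emph{Second-order estimates for degenerate complex $k$-Hessian and Christoffel-Minkowski equations}, arXiv:2603.00561.

\bibitem{picard} S. Picard, \emph{A priori estimates of the degenerate Monge-Amp\`ere equation on K\"ahler manifolds of nonnegative bisectional curvature}, arXiv:1311.4948.

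\bibitem{yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978), 339--411.

\bibitem{zz} J. Zhang and X. Zhang, \emph{The interpolation method for the complex Hessian equation on compact K\"ahler manifolds}, arXiv:2610.07852.

\end{thebibliography}

\end{document}
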